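\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,tikz-cd,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\AA}{\mathbb A}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\un}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\vb}[1]{\langle #1\rangle}
\newcommand{\ti}{\tilde\imath}
\newcommand{\te}{\tilde\eta}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\K}{K}
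\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\pr}{pr}

\title{Motivic fundamental classes from a single deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\'eglise, Jin and Khan that smoothable
lci morphisms have fundamental classes in bivariant $\AA^1$-theory, satisfying
the associativity and excess intersection formulas. The key point is that, even
on singular schemes, a bivariant class on the deformation to the normal cone is
determined by its special fibre. Each formula then reduces to a statement about
vector bundles, with no use of specialization maps or of a double deformation
space. The same argument shows that the classes are unique.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Historical background.}
In a bivariant theory in the sense of Fulton and MacPherson \cite{FM}, Gysin
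maps are given by multiplication with fundamental classes. For regular
immersions of possibly singular schemes, Gabber built such classes in \'etale
cohomology out of Chern classes \cite[Exp.~XVI]{ILO}. Navarro \cite{Nav} and
D\'eglise \cite{Deg} carried his method over to oriented motivic spectra.
D\'eglise, Jin and Khan \cite{DJK} then treated the sphere spectrum, where Chern
classes are not available, and with it every motivic spectrum.

\subsection*{Main problematic.}
Let $i:Z\to X$ be a regular closed immersion with normal bundle $N$. The
deformation to the normal cone is a family $\AA^1Z\to D$ of closed immersions,
whose fibre at $t=1$ is $i$ and whose fibre at $t=0$ is the zero section of $N$.
It gives two restriction maps between bivariant groups:
\[
H(Z/X,v)\xleftarrow{\ t=1\ }H(\AA^1Z/D,v)\xrightarrow{\ t=0\ }H(Z/N,v).
\]
If $Z$ and $X$ are smooth over a common base, both maps are bijective by homotopy
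purity \cite{MV}, so that questions about $i$ can be settled on $N$. Purity fails
for singular schemes. The construction of \cite{DJK} follows Verdier \cite{Ver76}
instead: one multiplies by a symbol $\{t\}$ and applies the boundary map of
$N\subset D$. Associativity then requires commuting two boundary maps on a
double deformation space.

Our observation is that \emph{the restriction to $t=0$ is always bijective}
(Proposition~\ref{prop:rigid}). This half of purity is all that one needs, and
its proof uses only one blow-up, localization and homotopy invariance.

\subsection*{Main construction.}
We extend the Thom class of $N$ to $D$ and restrict it to $t=1$. This leads to
the following statement. Its existence part is the main theorem of \cite{DJK}
(Theorem~3.3.2 and Proposition~3.3.4 there). The notation is recalled in
Section~\ref{sec:biv}.

\begin{thmi}
There are classes $\eta_f\in H(X/S,\vb{L_f})$, one for each smoothable lci
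morphism $f:X\to S$, with the following properties.
\begin{enumerate}
\item \emph{Normalisation.} If $f$ is smooth, then $\eta_f$ is the class
$\theta_f$ of the purity isomorphism. In particular $\eta_{\Id}=1$.
\item \emph{Associativity.} If $f:X\to Y$, $g:Y\to S$ and $gf$ are smoothable
lci, then $\eta_f.\eta_g=\eta_{gf}$.
\item \emph{Excess intersection.} Let $f=pi$, with $i$ a regular closed immersion
and $p$ smooth. Let $f'=p'i':X'\to S'$ be the base change along any morphism
$u:S'\to S$, and assume that $f'$ is lci. Put $\xi=(N_i|_{X'})/N_{i'}$. Then
\[
u^*\eta_f=e(\xi).\eta_{f'}
\]
in $H(X'/S',\vb{L_f}|_{X'})\simeq H(X'/S',-\vb\xi+\vb{L_{f'}})$. In particular,
$u^*\eta_f=\eta_{f'}$ if $u$ is transverse to $f$.
\end{enumerate}
The classes are uniquely determined by \textup{(i)}, \textup{(ii)} and the
transverse case of \textup{(iii)}.
\end{thmi}

The proof starts from the same foundations as \cite{DJK}, namely the six
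operations and purity for smooth morphisms, and uses no result of that paper.
The symbol $\{t\}$, the compatibilities of boundary maps, and the double
deformation space with its two anticommuting squares
\cite[3.2.19--3.2.21]{DJK} do not occur in it. The three lemmas
\cite[3.2.13, 3.2.15, 3.3.1]{DJK} that relate immersions to smooth morphisms
become cases of one identity, which is checked at $t=0$ like all the others.

\subsection*{Related work.}
Deforming the Thom class is the standard construction when purity is known. See
\cite{MV} for smooth pairs, and \cite[A.2]{CD16} for regular pairs under an
absolute purity hypothesis; the latter is the closest model for our definition.
Proposition~\ref{prop:rigid} is a variant, in dual form, of Verdier's theorem on
the restriction of a specialized sheaf to the vertex of the normal cone
\cite[\S8, (SP5)]{Ver83}; see \cite{Jin} for a motivic specialization functor.
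It is also akin to Braden's hyperbolic localization \cite{Bra}, for the natural
action of $\GG$ on $D$. We prove it directly. The contribution of this paper is
to derive the whole theorem from it. The passage from immersions to lci
morphisms is the classical one of \cite[\S6.6]{Ful}, also followed in
\cite{Deg,DJK}, and smooth morphisms between deformation spaces are used for a
similar purpose in \cite{Lev}.

Later treatments aim at greater generality. Khan \cite{Kha} handles quasi-smooth
morphisms of derived stacks and removes the smoothability hypothesis. He uses
specialization to a normal bundle stack, which requires derived geometry and
the six operations on Artin stacks. D\'eglise, Feld and Jin \cite{DFJ} make the
deformation method homotopy coherent. Tang \cite{Tan} constructs Gysin maps
without $\AA^1$-invariance, by excision on the same blow-up as ours, and proves
their properties through identities between nested derived blow-ups. We do not
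address these extensions.

\subsection*{Contents.}
Section~\ref{sec:biv} recalls the foundations, and Section~\ref{sec:constr}
proves the Theorem. Section~\ref{sec:comp}, on which the proof does not depend,
checks that our classes satisfy the formula used as a definition in \cite{DJK}.

\subsection*{Conventions.}
\begin{enumerate}[label=(\arabic*)]
\item Schemes are quasi-compact and quasi-separated. An \emph{s-morphism} is a
separated morphism of finite type. Smooth and lci morphisms are understood to be
s-morphisms. We put $\AA^1X=X\times\Spec\ZZ[t]$, and similarly for $\GG X$.
\item As in \cite[VII--VIII]{SGA6}, a finite sequence $a$ in a ring $A$ is
\emph{regular} if its Koszul complex $\Kos(A;a)$ resolves $A/(a)$. A closed
immersion $i$ is regular if it is locally defined by such a sequence; its normal
bundle is $N_i$. A morphism $f$ is \emph{smoothable} if $f=pi$ with $p$ smooth
and $i$ a closed immersion. In that case $f$ is lci if and only if $i$ is
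regular \cite[VIII, 1.2]{SGA6}.
\item \emph{Transverse} means tor-independent. We often omit pullbacks from the
notation for twists.
\end{enumerate}

\section{Bivariant theory}\label{sec:biv}

\subsection{The six operations}

\begin{num}\label{num:six}
Let $\SH(X)$ be the stable motivic homotopy category of $X$, with unit $\un_X$.
We use the six operations \cite{Ayo,CD19}, in the generality of
\cite[\S2 and App.~C]{Hoy}. Thus $f_!$ satisfies base change and the projection
formula, $f_!=f_*$ for $f$ proper, and $j^!=j^*$ for an open immersion $j$.
Moreover:
\begin{enumerate}
\item \emph{Localization.} If $i$ is a closed immersion with quasi-compact open
complement $j$, then $i_*$ is fully faithful and there are exact triangles
$j_!j^*\to\Id\to i_*i^*$ and $i_*i^!\to\Id\to j_*j^*$.
\item \emph{Homotopy invariance.} If $\pi$ is the projection of a vector bundle,
then $\Id\to\pi_*\pi^*$ is invertible.
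\item \emph{Thom twists.} The Thom spectra of vector bundles extend to a
symmetric monoidal functor $\Th$ from the K-theory groupoid $\K(X)$ to the
invertible objects of $\SH(X)$, compatibly with pullback \cite[\S16.2]{BH}.
\end{enumerate}
\end{num}

\subsection{Bivariant groups}

\begin{num}\label{num:biv}
For an s-morphism $f:X\to S$ and $v\in\K(X)$, put
\[
H(X/S,v)=\Hom(\Th(v),f^!\un_S)=\Hom(f_!\Th(v),\un_S).
\]
A morphism $u:S'\to S$ gives a base change map
$u^*:H(X/S,v)\to H(X\times_SS'/S',v)$. It is obtained by applying $u^*$ in the
second description or, equivalently, from the unit $\un_S\to u_*\un_{S'}$ in the
first. The product of $y\in H(Y/X,w)$ and $x\in H(X/S,v)$ is defined, using the
projection formula, by
\[
y.x=x\circ f_!(y\otimes\Th(v))\in H(Y/S,w+v).
\]
It is associative, unital and compatible with base change. For classes $x$ and
$y$ on two $S$-schemes $f:X\to S$ and $g:Y\to S$, we have
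\begin{equation}\label{eq:comm}
(g^*x).y=(f^*y).x
\end{equation}
up to the symmetry of the twists, since both sides are the tensor product of
the morphisms $x$ and $y$ of $\SH(S)$.
\end{num}

\begin{num}\label{num:Hf}
An lci morphism $f:X\to S$ has a perfect cotangent complex $L_f$ \cite{Ill}. Its
class $\vb{L_f}$ is that of the tangent bundle if $f$ is smooth, and is
$-\vb{N_f}$ if $f$ is a regular closed immersion. We abbreviate
\[
H(f)=H(X/S,\vb{L_f}).
\]
The transitivity triangles give isomorphisms
$\vb{L_{gf}}\simeq\vb{L_f}+f^*\vb{L_g}$, which are associative and compatible
with transverse base change. So there are associative products
$H(f)\times H(g)\to H(gf)$, and they are preserved by the transverse base change
maps $H(f)\to H(f')$. Twists will always be identified in this way.
\end{num}

\subsection{Smooth morphisms, Thom classes and Euler classes}

\begin{num}\label{num:smooth}
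For $p:X\to S$ smooth, the purity theorem provides an isomorphism
$\theta_p:\Th(L_p)\to p^!\un_S$, compatible with composition and with base change
(\cite[\S1.7]{Ayo}, \cite[\S2 and App.~A]{Hoy}). In other words, the classes
$\theta_p\in H(p)$ satisfy $\theta_{\Id}=1$, $\theta_q.\theta_p=\theta_{pq}$ and
$u^*\theta_p=\theta_{p'}$. As $\theta_p$ is an isomorphism of invertible
objects, the map
\begin{equation}\label{eq:cancel}
H(Y/X,v)\to H(Y/S,v+\vb{L_p}),\qquad y\mapsto y.\theta_p,
\end{equation}
is bijective for every s-morphism $Y\to X$.
\end{num}

\begin{num}\label{num:rel}
Let $f:Y\to X$ be a morphism such that $p:X\to S$ and $pf$ are smooth. Then $f$
is lci, and by \eqref{eq:cancel} there is a unique class
$\theta^S_f\in H(f)$ with $\theta^S_f.\theta_p=\theta_{pf}$. The following
properties are immediate from this uniqueness.
\begin{enumerate}
\item One has $\theta^S_f.\theta^S_g=\theta^S_{gf}$, and $\theta^S_f=\theta_f$ if
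$f$ is smooth.
\item The class $\theta^S_f$ is compatible with any base change of $S$.
\item If $S\to T$ is smooth, then $\theta^S_f=\theta^T_f$.
\end{enumerate}
\end{num}

\begin{df}\label{df:thom}
Let $\pi:E\to Z$ be a vector bundle with zero section $s$. Its \emph{Thom class}
and its \emph{Euler class} are
\[
\tau_E=\theta^Z_s\in H(Z/E,-\vb E),\qquad e(E)=s^*\tau_E\in H(Z/Z,-\vb E).
\]
\end{df}

Both commute with base change in $Z$. If $Z$ is smooth over $S$, then
$\tau_E=\theta^S_s$ by \ref{num:rel}(iii).

\begin{rem}
This is the Euler class of \cite[3.1.2, 3.1.3]{DJK}. Indeed, for a zero section
the purity isomorphism is the tautological identification
$\Th(-E)=s^!\pi^*\un_Z$, which is therefore $\tau_E$. Base change along $s$
composes it with $s^!\pi^*\un_Z\to s^*\pi^*\un_Z=\un_Z$. This morphism is dual to
the morphism $\un_Z\to\Th(E)$ induced by the zero section; see \cite[\S2]{Hoy}.
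\end{rem}

\section{Construction of fundamental classes}\label{sec:constr}

\subsection{The deformation space}

The facts in this subsection are classical. We include proofs because our
schemes need not be noetherian.

\begin{num}
Let $i:Z\to X$ be a regular closed immersion with ideal $I$. Its
\emph{deformation space} $D_i$ is the relative spectrum of the subalgebra
$\cO_X[t,I/t]$ of $\cO_X[t,t^{-1}]$. The ideal generated by $I/t$ defines a
closed immersion
\[
\ti:\AA^1Z\to D_i.
\]
Where $t$ is invertible, this is $\GG Z\to\GG X$. Its fibre at $t=0$ is the zero
section $Z\to N_i$.
\end{num}

\begin{lm}\label{lm:eq}
Let $I\subset A$ be generated by a regular sequence $a=(a_1,\dots,a_n)$. Then
the sequence $tx-a=(tx_j-a_j)_j$ is regular in $A[t,x_1,\dots,x_n]$, with quotient
$A[t,I/t]$.
\end{lm}

\begin{proof}
Let $C$ be its Koszul complex. The complex $C/tC=\Kos(A[x];-a)$ has no homology
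in positive degrees, so $t$ acts injectively on $H_m(C)$ for all $m\ge0$. Hence
$H_m(C)$ embeds in $H_m(C[t^{-1}])$. The latter is zero for $m>0$. For $m=0$ it
is $A[t,t^{-1}]$, with $x_j\mapsto a_j/t$.
\end{proof}

\begin{num}
Consider a commutative square as on the left, in which $i$ and $i'$ are regular
closed immersions. It induces the square in the middle.
\begin{equation}\label{eq:sq}
\begin{tikzcd}
Z'\ar{r}{i'}\ar[swap]{d}{h} & X'\ar{d}{g}\\
Z\ar{r}{i} & X
\end{tikzcd}
\qquad
\begin{tikzcd}
\AA^1Z'\ar{r}{\ti'}\ar[swap]{d}{\tilde h} & D_{i'}\ar{d}{\tilde g}\\
\AA^1Z\ar{r}{\ti} & D_i
\end{tikzcd}
\qquad
\begin{tikzcd}
Z'\ar{r}{s'}\ar[swap]{d}{h} & N_{i'}\ar{d}{g_0}\\
Z\ar{r}{s} & N_i
\end{tikzcd}
\end{equation}
The fibres of the middle square at $t=1$ and $t=0$ are the left and right
squares. The functions $t$ and $t-1$ are nonzerodivisors on all four schemes in
the middle, so passing to either fibre is a transverse base change. We write
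$\alpha|_1$ and $\alpha|_0$ for the restrictions of a bivariant class $\alpha$.
\end{num}

\begin{lm}\label{lm:def}
In the situation of \eqref{eq:sq}:
\begin{enumerate}
\item If $h=\Id$ and $g$ is a regular closed immersion, then so is $\tilde g$.
\item The immersion $\ti$ is regular, and its normal bundle is the pullback of
$N_i$.
\item If $g$ and $h$ are smooth, then so is $\tilde g$.
\item If the left square is cartesian, so is the middle one. If the left square
is moreover transverse, so is the middle one, and $D_{i'}=D_i\times_XX'$.
\end{enumerate}
\end{lm}

\begin{proof}
The claims are clear where $t$ is invertible, so we work near a point of $Z$ or
$Z'$, with $X=\Spec A$.

(i) Let $X'$ be defined by a regular sequence $a$, and let $b$ lift a regular
sequence defining $Z$ in $X'$. Then $(a,b)$ is regular. Lemma~\ref{lm:eq} gives
quasi-isomorphisms
\[
\Kos(\cO(D_i);x)\simeq\Kos(A[t,x,y];x,tx-a,ty-b)
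\simeq\Kos((A/a)[t,y];ty-b)\simeq\cO(D_{i'}).
\]
So $D_{i'}$ is defined in $D_i$ by the regular sequence $x=a/t$.

(ii) Take $X'=Z$ in (i). The map $a\mapsto a/t$, for $a\in I$, identifies the
conormal sheaves.

(iii) Let $a$ be a regular sequence defining $Z$ in $X$. It stays regular on
$X'$. The immersion $Z'\to X'\times_XZ$ of smooth $Z$-schemes is locally defined
by a regular sequence with linearly independent differentials
\cite[17.12.1, 17.12.2]{EGA}. Lift it to a sequence $b$ on $X'$. After shrinking
$X'$, the $db_j$ are independent in every fibre of $\Omega_{X'/X}$. By
Lemma~\ref{lm:eq}, the scheme $D_{i'}$ is defined in the smooth $D_i$-scheme
$(D_i\times_XX')\times\AA^m$ by the equations $ty_j=b_j$. Their differentials
$t\,dy_j-db_j$ are independent, so the Jacobian criterion applies.

(iv) If $I$ generates the ideal of $Z'$, then $I/t$ generates that of
$\AA^1Z'$. In the transverse case, a regular sequence $a$ defining $Z$ stays
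regular on $X'$. Then $D_i$ and $D_{i'}$ have the same equations $tx=a$, and
$x$ is regular on both by the proof of (i).
\end{proof}

\subsection{Restriction to the special fibre}

\begin{prop}\label{prop:rigid}
Let $i:Z\to X$ be a regular closed immersion. For every $v\in\K(Z)$, the map
\[
H(\AA^1Z/D_i,v)\to H(Z/N_i,v),\qquad\alpha\mapsto\alpha|_0,
\]
is bijective.
\end{prop}

\begin{proof}
Let $M$ be the blow-up of $\AA^1X$ along $Z\times\{0\}$, with exceptional divisor
$P$, and let $B$ be the blow-up of $X$ along $Z$. Over $\Spec A\subset X$, the
scheme $M$ is covered by the chart $D_i=\Spec A[t,I/t]$ and the charts
\[
M_a=\Spec A[I/a][t/a],\qquad a\in I.
\]
The union $V$ of the $M_a$ is the complement in $M$ of $\AA^1Z\subset D_i$. Each
$M_a$ is an affine line, with coordinate $t/a$, over the chart $\Spec A[I/a]$ of
$B$, and the changes of coordinate are linear. On $M_a$, the divisor $P$ is given
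by $a=0$, and the complement of $D_i$ by $t/a=0$. Therefore:
\begin{enumerate}[label=(\alph*)]
\item $V$ is a line bundle over $B$, and $P\cap V$ is the preimage of a closed
subscheme of $B$;
\item the zero section $B\subset V$ is the complement of $D_i$ in $M$.
\end{enumerate}

Let $F\in\SH(M)$ be the extension by zero of $\un_{M-P}$. For a subscheme $W$ of
$M$, let $\Gamma(W)\in\SH(X)$ be the direct image of $F|_W$. Consider the
restriction maps
\[
\Gamma(M)\to\Gamma(V)\to\Gamma(B).
\]
By (a), $F|_V$ is pulled back from $B$, so the second map is invertible by
homotopy invariance. By (b), the fibre of the composite is the direct image of
the extension by zero of the unit from $D_i-P=\GG X$ to $M$. Since
$M\to\AA^1X$ is proper, this fibre is $\pr_*j_!\un_{\GG X}$, where
$j:\GG X\to\AA^1X$ is the inclusion. That object is the fibre of the restriction
$\pr_*\un_{\AA^1X}\to\un_X$ to $t=0$, so it vanishes by homotopy invariance.

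It follows that $\Gamma(M)\to\Gamma(V)$ is invertible. By localization its fibre
is $i_*\pr_*\ti^!(F|_{D_i})$, where now $\pr:\AA^1Z\to Z$. Hence
$\pr_*\ti^!(F|_{D_i})=0$. But $F|_{D_i}$ is the fibre of the unit
$\un_{D_i}\to k_*\un_{N_i}$, where $k$ is the inclusion of $N_i=P\cap D_i$. So
this unit becomes bijective under $\Hom(\Th(v),\pr_*\ti^!(-))$. By
Paragraph~\ref{num:biv}, the resulting map is $\alpha\mapsto\alpha|_0$.
\end{proof}

\subsection{Fundamental classes: regular closed immersions}

By Lemma~\ref{lm:def}(ii), the twist $\vb{L_{\ti}}$ is pulled back from $Z$. So
Proposition~\ref{prop:rigid} applies to the group $H(\ti)$.

\begin{df}\label{df:closed}
For a regular closed immersion $i$, let $\te_i\in H(\ti)$ be the unique class
with $\te_i|_0=\tau_{N_i}$. The \emph{fundamental class} of $i$ is
$\eta_i=\te_i|_1\in H(i)$.
\end{df}

For $i=\Id$ we have $\te_i=1$, and so $\eta_i=1$.

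\begin{prop}\label{prop:closed}
Consider the left square of \eqref{eq:sq}.
\begin{enumerate}
\item If it is cartesian and transverse, then $g^*\eta_i=\eta_{i'}$.
\item If $g$ and $h$ are smooth, then $\eta_{i'}.\theta_g=\theta_h.\eta_i$. In
particular, $\eta_k=\theta^S_k$ for every closed immersion $k$ of smooth
$S$-schemes.
\item If $h=\Id$ and $g$ is a regular closed immersion, then
$\eta_{i'}.\eta_g=\eta_i$.
\item If the square is cartesian and $\xi=h^*N_i/N_{i'}$, then
$g^*\eta_i=e(\xi).\eta_{i'}$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we prove the corresponding identity for the middle square, which
makes sense by Lemma~\ref{lm:def}, and restrict it to $t=1$. By
Proposition~\ref{prop:rigid}, that identity can be checked at $t=0$.

(i) The identity is $\tilde g^*\te_i=\te_{i'}$ in $H(\ti')$. At $t=0$ it reads
$g_0^*\tau_{N_i}=\tau_{N_{i'}}$, which holds because $N_{i'}=h^*N_i$.

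(ii) The identity is $\te_{i'}.\theta_{\tilde g}=\theta_{\tilde h}.\te_i$ in
$H(\tilde g\ti')$. Restriction to $t=0$ is injective on this group too, since
the bijections \eqref{eq:cancel} for $\tilde g$ and $g_0$ identify it with the
restriction $H(\ti')\to H(s')$. At $t=0$ the identity reads
\[
\tau_{N_{i'}}.\theta_{g_0}=\theta_h.\tau_{N_i}.
\]
The right square of \eqref{eq:sq} consists of smooth $Z$-schemes. By
Paragraph~\ref{num:rel}, both sides are therefore the class $\theta^Z$ of the
morphism $g_0s'=sh$. The last assertion of (ii) is the case $i=\Id_S$.

(iii) The identity is $\te_{i'}.\eta_{\tilde g}=\te_i$ in $H(\ti)$. By (i), the
class $\eta_{\tilde g}$ restricts to $\eta_g$ at $t=1$ and to $\eta_{g_0}$ at
$t=0$. By (ii), $\eta_{g_0}=\theta^Z_{g_0}$. So at $t=0$ the identity reads
$\theta^Z_{s'}.\theta^Z_{g_0}=\theta^Z_s$, which is \ref{num:rel}(i).

(iv) Put $E'=N_{i'}$ and $E=h^*N_i$. The map of conormal sheaves is surjective,
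so there is an exact sequence of vector bundles on $Z'$
\[
0\to E'\xrightarrow{\nu}E\xrightarrow{\rho}\xi\to0,
\]
which we use to identify the twists. The corresponding sequence for the middle
square is its pullback to $\AA^1Z'$. The identity is
$\tilde g^*\te_i=e(\AA^1\xi).\te_{i'}$ in $H(\AA^1Z'/D_{i'},-\vb E)$. At $t=0$
it reads
\[
\nu^*\tau_E=e(\xi).\tau_{E'}.
\]
The immersion $\nu$ is the base change of the zero section of $\xi$ along the
smooth morphism $\rho$. By (i) and (ii), $\theta^{Z'}_\nu=\eta_\nu=\rho^*\tau_\xi$.
Hence $\tau_E=\tau_{E'}.\rho^*\tau_\xi$. Now $E'\times_EE'=E'$, and $\rho\nu$ is
the projection $\pi:E'\to Z'$ followed by the zero section of $\xi$. Thus
\[
\nu^*\tau_E=\tau_{E'}.(\rho\nu)^*\tau_\xi=\tau_{E'}.\pi^*e(\xi)=e(\xi).\tau_{E'},
\]
where the last equality is \eqref{eq:comm} over the base $E'$.
\end{proof}

\subsection{Fundamental classes: general case}

\begin{df}
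Let $f:X\to S$ be smoothable lci, and factor it as a closed immersion
$i:X\to P$ followed by a smooth morphism $p:P\to S$. The \emph{fundamental class}
of $f$ is $\eta_f=\eta_i.\theta_p\in H(f)$.
\end{df}

\begin{proof}[Proof of the Theorem]
\emph{Independence of the factorization.} Given two factorizations
$f=p_1i_1=p_2i_2$, form a third one $f=pi$, with
$i=(i_1,i_2):X\to P_1\times_SP_2$. Proposition~\ref{prop:closed}(ii), with
$h=\Id$, gives $\eta_i.\theta_{\pr_n}=\eta_{i_n}$ for $n=1,2$. Hence
$\eta_{i_n}.\theta_{p_n}=\eta_i.\theta_p$ for both values of $n$. In particular,
$\eta_f=\theta_f$ for $f$ smooth, and for a regular closed immersion we recover
Definition~\ref{df:closed}.

\emph{Associativity.} Choose closed immersions $Y\to Q$ and $X\to R$ into smooth
$S$-schemes. They give a commutative diagram
\[
\begin{tikzcd}
X\ar{r}{k}\ar[swap]{rd}{f} & R\times_SY\ar{r}{i'}\ar{d}{p} & R\times_SQ\ar{d}{p'} &\\
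& Y\ar{r}{i} & Q\ar{r}{q} & S
\end{tikzcd}
\]
in which $k$, $i$, $i'$ are regular closed immersions and $p$, $p'$, $q$ are
smooth. By parts (ii) and (iii) of Proposition~\ref{prop:closed},
\[
\eta_f.\eta_g=\eta_k.\theta_p.\eta_i.\theta_q
=\eta_k.\eta_{i'}.\theta_{p'}.\theta_q
=\eta_{i'k}.\theta_{qp'}=\eta_{gf}.
\]

\emph{Excess intersection.} We use the notation of the statement, and write
$u_P$ for the base change of $u$ to the source $P$ of $p$. The immersion $i'$ is
regular because $f'$ is lci. By Proposition~\ref{prop:closed}(iv),
\[
u^*\eta_f=(u_P^*\eta_i).(u^*\theta_p)=e(\xi).\eta_{i'}.\theta_{p'}=e(\xi).\eta_{f'}.
\]
If $u$ is transverse to $f$, then $u_P$ is transverse to $i$, so $\xi=0$ and
$e(\xi)=1$.

\emph{Uniqueness.} Let $\eta'$ be another system with the three listed
properties. For a vector bundle $\pi:E\to Z$ with zero section $s$, we get
$\eta'_s.\theta_\pi=1$, that is, $\eta'_s=\tau_E$. For a regular closed immersion
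$i$, transverse base change now gives $\eta'_{\ti}|_0=\tau_{N_i}$. So
$\eta'_{\ti}=\te_i$, and restriction to $t=1$ gives $\eta'_i=\eta_i$. Finally,
$\eta'_{pi}=\eta'_i.\theta_p=\eta_{pi}$ for $p$ smooth.
\end{proof}

\begin{rem}
A system of fundamental classes in the sense of \cite[2.3.6]{DJK} consists of
points of mapping spectra and of paths between them, with no coherence condition
on the paths. The equalities in $\pi_0$ proved above therefore yield such a
system, and it is stable under transverse base change.
\end{rem}

\section{Comparison with specialization to the normal cone}\label{sec:comp}

\subsection{The specialization formula}

By uniqueness, our classes are those of \cite{DJK}, if one grants the main
theorem of that paper. We now check the agreement without granting it. This
recovers the one remaining clause, \cite[3.3.2(ii)]{DJK}.

\begin{num}
Put $H_1(X/S,v)=\Hom(f_!\Th(v)[1],\un_S)$. The triangle
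$j_!j^*\to\Id\to i_*i^*$ defines boundary maps $\partial$ from $H_1$ of an open
subscheme to $H$ of its complement. By naturality, they commute with base change
and with products.

Let $\{t\}\in H_1(\GG X/X,0)$ be the class with boundary $1\in H(X/X,0)$ at
$t=0$ which, viewed by smooth purity as a cohomology class of $\GG X$, vanishes
at $t=1$. It is pulled back from $\Spec\ZZ$. For a regular closed immersion
$i:Z\to X$, with normal bundle $\pi:N_i\to Z$, the class of \cite[3.2.5]{DJK} is
the unique $\sigma_i\in H(i)$ such that
\[
\theta_\pi.\sigma_i=\partial_i\{t\}\quad\text{in }H(N_i/X,0).
\]
Here $\partial_i$ is the boundary map for $N_i\subset D_i$. The twist
$\vb{N_i}-\vb{N_i}$ on the left is trivialized by the symmetry, followed by the
isomorphism $-\vb{N_i}+\vb{N_i}\simeq0$ that is implicit in
$\tau_{N_i}.\theta_\pi=1$.
\end{num}

\begin{num}
We need one standard relation. Over $\ZZ$, with $\GG$ pointed at $1$, the
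diagonal $\GG\to\GG\wedge\GG$ is stably homotopic to $t\mapsto(-1,t)$
\cite[\S3]{DI}. It implies that
\begin{equation}\label{eq:diag}
\alpha.\{t\}=\{t\}.(\alpha|_{t=-1})\qquad\text{for all }\alpha\in H(\GG Z/\GG Z,0).
\end{equation}
Indeed, this is clear if $\alpha$ comes from $Z$. If instead $\alpha$ vanishes at
$t=1$, then the left side is a product of two reduced cohomology classes, and so
is pulled back along the diagonal.
\end{num}

\begin{prop}
For every regular closed immersion $i$, one has $\sigma_i=\eta_i$.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:def}(iv), the classes $\sigma_i$ commute with transverse base
change. As in the proof of uniqueness, it is then enough to show that
$\sigma_s=\tau_E$ for the zero section $s$ of a vector bundle $q:E\to Z$. By
\eqref{eq:cancel}, this amounts to
\begin{equation}\label{eq:goal}
\theta_\pi.\tau_E.\theta_q=(\partial_s\{t\}).\theta_q .
\end{equation}
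For a unit $c$, let $\mu_c$ be the automorphism of $\un$ that corresponds to the
action on $\Th(E)$ of multiplication by $c$. We show that both sides of
\eqref{eq:goal} equal $\theta_\pi.\mu_{-1}$.

On the left, the twist $\vb E-\vb E+\vb E$ is identified with $\vb E$ by
cancelling the first two terms. Cancelling the last two would give $\theta_\pi$,
since $\tau_E.\theta_q=1$. The two identifications differ by the exchange of the
summands of $E\oplus E$. This exchange is the product of $\mathrm{diag}(-1,1)$
with elementary matrices, so it acts by $\mu_{-1}$.

On the right, $\tilde q:D_s\to\AA^1Z$ is the vector bundle $\AA^1E$, and the map
$D_s\to E$ is $(x,t)\mapsto tx$. So the class
$\theta_{\tilde q}\in H(D_s/\AA^1Z,\vb E)$ restricts to $\theta_\pi$ at $t=0$,
while the base change of $\theta_q$ to $\GG Z$ is $\theta_{\tilde q}.\mu_{1/t}$.
By \eqref{eq:comm} and \eqref{eq:diag},
\[
(\partial_s\{t\}).\theta_q
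=\partial_s(\theta_{\tilde q}.\mu_{1/t}.\{t\})
=\theta_\pi.\partial(\mu_{1/t}.\{t\})
=\theta_\pi.\mu_{-1}.\qedhere
\]
\end{proof}

\end{document}
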